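\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Growth of ML-degrees]{The growth of maximum likelihood degrees\\ of determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the logarithmic asymptotics of the maximum likelihood degree of the variety of $m\times n$-matrices of rank $r$, whenever the rank and the co-rank tend to infinity. The answer is given by an explicit Hankel determinant. In particular, for general data the likelihood function has $\pi^{n^2+o(n^2)}$ critical points on the $n\times n$-matrices of rank $\lfloor n/2\rfloor$, and no other rank has a larger growth rate.
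\end{abstract}

\maketitle

\section{Introduction and results}

An $m\times n$-table of counts $U=(u_{ij})$ gives rise to the \emph{likelihood function} $\ell_U(P)=\prod_{ij}p_{ij}^{u_{ij}}$. Let $\mathcal M_r$ be the variety of complex $m\times n$-matrices of rank $r$ whose entries are non-zero and add up to $1$. Its Zariski closure is that of the statistical model of mixtures of $r$ independent pairs of discrete random variables. For general $U$, the number of critical points of $\ell_U$ on $\mathcal M_r$ does not depend on $U$. It is the \emph{ML-degree} \cite{CHKS,HKS}, which we denote by $\ML(m,n,r)$, and it measures the algebraic difficulty of fitting the model. We assume $m\le n$ and write $N=mn$.

Hauenstein, Rodriguez and Sturmfels \cite{HRS} computed these numbers for small formats, finding for instance $\ML(5,5,3)=61326$. They also gave upper bounds, such as the B\'ezout bound $2^r3^{n-r}4^{n(m-1)}$. Draisma and Rodriguez \cite{DR} proved the duality $\ML(m,n,r)=\ML(m,n,m-r+1)$ and left the determination of the numbers themselves as an open problem. Rodriguez and Wang \cite{RW} solved it for rank two, and hence for the dual rank. To our knowledge, the rate of growth was not known for any sequence of formats in which both $r$ and $m-r$ are unbounded. We find it for all such sequences.

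\begin{thm}[Square matrices]\label{thm:Square}
For all $r$ we have $\ML(n,n,r)\le 2^n\pi^{n^2}$. If $r=n/2+o(n)$, then
\[ \ML(n,n,r)=\pi^{\,n^2+o(n^2)}. \]
\end{thm}

For general formats, put $c_k=\prod_{j<k}j!\,(n-m+j)!$ and $a_{ij}=n-m+i+j$. Define functions $Z_r(s,t)$ by
\begin{equation}\label{eq:Hankel}
\sum_{r=0}^m Z_r(s,t)\,x^r=\frac1{c_m}\det\left[a_{ij}!\left(\frac{x}{s^{a_{ij}+1}}+\frac{(-1)^{i+j}}{t^{a_{ij}+1}}\right)\right]_{0\le i,j<m},
\end{equation}
and set
\[ Z(m,n,r):=\inf_{0<s<1}Z_r(s,1-s). \]

\begin{thm}[All formats]\label{thm:Main}
For $1\le r\le m\le n$ we have $\ML(m,n,r)\le Z(m,n,r)$. Moreover, uniformly in all three parameters,
\[ \frac{\log \ML(m,n,r)}{\log Z(m,n,r)}\longrightarrow 1\qquad\text{as }\min(r,m-r)\to\infty. \]
\end{thm}

The upper bound is a B\'ezout count on the conormal variety $\Lambda$ of the rank-$r$ matrices. It treats the matrix entries as if they were general linear coordinates. They are far from general, since $\Lambda$ meets many coordinate subspaces in excess dimension. The content of Theorem~\ref{thm:Main} is that this does not affect the leading term. By comparison, adding rows and columns one at a time (Lemma~\ref{lm:Grow}) and using duality yields only $2^{n^2+o(n^2)}$ in the middle rank.

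The lower bound is proved as follows. The number $Z$ is the Gaussian volume of $\Lambda$, and this volume is the same for every Hermitian metric. We use a metric that makes one coordinate of each pair $(p_{ij},q_{ij})$, chosen at random, very expensive. If this metric is rotated by a random unitary matrix, then $\Lambda$ behaves exactly like a random linear space. We show that the rotation is asymptotically irrelevant, by transporting the volume along a symplectic flow whose limit is the same in both cases. This gives a large part of $\Lambda$ on which the likelihood equations are well conditioned in all but a few directions. Those directions are repaired by a translation of small rank, and such a translation can be simulated by a slightly larger matrix model.

The flow is an instance of Moser's method \cite{Moser}. The comparison of structured and rotated operators through their moments is in the spirit of universality results for message passing \cite{DLS,WZF}. The idea of regularizing a determinant by a small perturbation is familiar from \cite{Sniady}.

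\section{The conormal variety and the upper bound}

The index $e$ runs over the $N$ matrix positions. We write $*$ for the Hadamard product, $J$ for the all-one matrix, $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

Put $F_U(P)=\sum_e(u_e\log p_e-p_e)$. The rank-$r$ matrices form a cone, so each critical point of $F_U$ on them has the same entry sum as $U$. Dividing by that sum gives the critical points of $\ell_U$ on $\mathcal M_r$. A point $P$ is critical if and only if $U/P-J$ is conormal at $P$. Hence, as in \cite[\S2]{HRS}, $\ML(m,n,r)$ is the number of solutions, for general $U$, of
\begin{equation}\label{eq:Lik}
P*(Q+J)=U
\end{equation}
on
\[ \Lambda:=\{(P,Q)\mid \rk P=r,\ \rk Q=m-r,\ P^TQ=0,\ PQ^T=0\}. \]
These solutions are non-degenerate, and they avoid any prescribed proper closed subset of $\Lambda$. The variety $\Lambda$ is an $N$-dimensional orbit of $\mathrm{GL}_m\times\mathrm{GL}_n$. It is Lagrangian for $\sum_e dp_e\wedge dq_e$, and it is stable under scaling $P$ and $Q$ separately.

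\begin{lm}\label{lm:Grow}
\begin{enumerate}
\item We have $\ML(m+1,n,r)\ge\binom{n-1}{r-1}\ML(m,n,r)$, and likewise with rows and columns interchanged.
\item If $\rk S\le k$ and $c\ne0$, then for every $U$ the system $(P+S)*(Q+cJ)=U$ has at most $\ML(m+k,n+k,r+k)$ non-degenerate solutions on $\Lambda$. In particular, $\ML(m,n,r)\le\ML(m+k,n+k,r+k)$.
\end{enumerate}
\end{lm}

\begin{proof}
Non-degenerate solutions persist under perturbation, and we use this throughout.

(1) Append to $P$ a row $\varepsilon x$ with $x$ in the row space of $P$, and append to $U$ a row $\varepsilon u$. Up to a constant, the objective becomes $F_U(P)+\varepsilon F_u(x)$. On a general $r$-dimensional subspace of $\CC^n$, the function $F_u$ has $\binom{n-1}{r-1}$ non-degenerate critical points; this is the ML-degree of a general linear model \cite{CHKS}. Now apply the implicit function theorem at $\varepsilon=0$, after dividing the equations for $x$ by $\varepsilon$.

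(2) We may assume that $c=1$, that $U$ is general, and that $S=A_0G_0^{-1}B_0$ with general factors and $G_0$ of size $k\times k$. The solutions are then critical points of $F_U(P+S)$. Consider the matrices of rank $r+k$ and the data
\[ \begin{bmatrix}P+AG^{-1}B&\tau A\\ \tau B&\tau^2G\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}U&\tau A_0\\ \tau B_0&\tau^2G_0\end{bmatrix}. \]
Up to a constant, the objective is
\[ F_U(P+AG^{-1}B)+\tau F_{A_0}(A)+\tau F_{B_0}(B)+\tau^2F_{G_0}(G). \]
As $\tau\to\infty$, the rescaled critical equations tend to $(A,B,G)=(A_0,B_0,G_0)$ together with the critical equations of $F_U(P+S)$. Apply the implicit function theorem again.
\end{proof}

Let $\deg_i$ be the number of points of $\Lambda$ that satisfy $i$ general affine conditions on $P$ and $N-i$ on $Q$. These are the polar degrees of the determinantal variety. The dimensions of the two projections of $\Lambda$ show that
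\begin{equation}\label{eq:Range}
\deg_i\neq0\quad\Longrightarrow\quad r^2\le i\le r(m+n-r)\le N-(m-r)^2.
\end{equation}
Let $T$ be the tangent space at a point of $\Lambda$. Let $\varpi=\sum_i\varpi_i$ be a unit Pl\"ucker vector of $T$, where $\varpi_i$ has degree $i$ in the $P$-directions. The Wirtinger--Crofton formula for cones says that
\begin{equation}\label{eq:Crofton}
\pi^{-N}\int_\Lambda|\varpi_i|^2e^{-s|P|^2-t|Q|^2}\dvol=\deg_i s^{-i}t^{i-N}.
\end{equation}
It holds for any choice of Hermitian metrics on the two factors. Put $\phi(x)=sx$ for $x>0$ and $\phi(x)=t|x|$ for $x<0$, and let $\Delta$ be the Vandermonde determinant.

\begin{lm}\label{lm:Volume}
We have
\[ Z_r(s,t)=\sum_i\deg_i s^{-i}t^{i-N}
=\frac1{c_m\,r!\,(m-r)!}\int\Delta(x)^2\prod_{j=1}^m|x_j|^{n-m}e^{-\phi(x_j)}\,dx, \]
where the integral is over $x_1,\dots,x_r>0>x_{r+1},\dots,x_m$. Moreover, $\ML(m,n,r)\le Z(m,n,r)$.
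\end{lm}

\begin{proof}
The group $\mathrm U(m)\times\mathrm U(n)$ brings a point of $\Lambda$ to the form $P=\sum_{j\le r}\sigma_jE_{jj}$, $\bar Q=\sum_{j>r}\sigma_jE_{jj}$ with all $\sigma_j>0$. Put $x_j=\sigma_j^2$ for $j\le r$ and $x_j=-\sigma_j^2$ for $j>r$.

We compare with the singular value decomposition of the arbitrary matrix $P+\bar Q$. The only difference concerns the rotations in a plane $(j,k)$ with $j\le r<k$, with complex parameters $\alpha$ on the left and $\beta$ on the right. On $\Lambda$ they have squared length $(\sigma_j^2+\sigma_k^2)(|\alpha|^2+|\beta|^2)$. So they contribute $(\sigma_j^2+\sigma_k^2)^2$ to the volume, instead of $(\sigma_j^2-\sigma_k^2)^2$. The Wishart density has normalizing constant $m!\,c_m$, and there are $\binom mr$ ways to split the singular values. Summing \eqref{eq:Crofton} over $i$ gives the second equality. Andr\'eief's identity turns the generating function of the integrals into \eqref{eq:Hankel}.

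The equations \eqref{eq:Lik} have bidegree $(1,1)$ on the closure of $\Lambda$ in $\mathbb P^N\times\mathbb P^N$. So they have at most $\sum_i\binom Ni\deg_i$ isolated solutions. Finally, $\binom Ni\le s^{-i}(1-s)^{i-N}$.
\end{proof}

For example, when $m=n=2$, formula \eqref{eq:Hankel} gives $Z_1=2s^{-3}t^{-1}+2s^{-2}t^{-2}+2s^{-1}t^{-3}$, and we recover the polar degrees of a quadric surface.

Suppose $0<r<m$. The function $Z_r(s,1-s)$ is convex in $s$ and blows up at both ends. At its minimum, with $t=1-s$, the probability distribution
\[ \mathsf p_i:=\deg_i s^{-i}t^{i-N}/Z \]
has mean $sN$. Hence $s\ge r^2/N$ and $t\ge(m-r)^2/N$ by \eqref{eq:Range}.

\begin{lm}\label{lm:Pi}
We have $Z(n,n,r)\le2^n\pi^{n^2}$, and $Z(n,n,n/2)\ge\pi^{n^2}/(n+1)$ for even $n$.
\end{lm}

\begin{proof}
The number $c_n\sum_rZ_r(1,1)$ is the $n$-th Hankel determinant of the weight $e^{-|x|}$, which lies between $1/(2\cosh x)$ and $1/\cosh x$. The $j$-th moment of $1/\cosh x$ is $\pi(\pi/2)^j|E_j|$, where the $E_j$ are the Euler numbers. Their Hankel determinant $\det(|E_{i+j}|)_{i,j<n}$ equals $\prod_{j<n}j!^2=c_n$, by Stieltjes' continued fraction \cite{Flajolet}. Hence
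\[ (\pi/2)^{n^2}\le\sum_rZ_r(1,1)\le2^n(\pi/2)^{n^2}. \]
Since $Z_r(\frac12,\frac12)=2^{n^2}Z_r(1,1)$, the upper bound follows.

For $s=t=1$ the polynomial \eqref{eq:Hankel} is palindromic. It is also real-rooted, being the determinant of a pencil of positive definite matrices. So its middle coefficient is the largest. By convexity and symmetry, $Z_{n/2}(s,1-s)$ is minimal at $s=1/2$.
\end{proof}

\begin{lm}\label{lm:Cont}
Fix $c>0$ and suppose $r,m-r\ge cn$. For small $\kappa>0$, large $n$ and $k=\lfloor\kappa n\rfloor$ we have
\[ Z(m,n,r)\le e^{C\kappa\log(1/\kappa)n^2}Z(m-2k,n-k,r-k), \]
where $C$ depends only on $c$.
\end{lm}

\begin{proof}
Use the optimal $(s,t)$ of the smaller format in both integrals of Lemma~\ref{lm:Volume}. Both $s$ and $t$ are bounded below in terms of $c$. Substitute $x=ny$. The two prefactors then differ by a factor $e^{O(\kappa n^2)}$, because $\log(j!/n^j)=O(n)$ for $j\le n$.

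The mean of $\sum\phi(x_j)$ is $N$, so half of the larger integral comes from a region $\sum|y_j|\le Cn$. Discard $k$ positive and $k$ negative variables. On this region, the factors involving them have product at most
\[ \prod_{j\text{ discarded}}(1+|y_j|)^{3n}\prod_{j}(1+|y_j|)^{4k}\le(C/\kappa)^{Ckn}, \]
by the inequality of arithmetic and geometric means. The discarded variables range over a set of volume $e^{O(n\log n)}$.

Now move each remaining variable away from zero by $\kappa$. This does not decrease $\Delta^2$, and it changes the exponential factor by at most $e^{\kappa n^2}$. Since $|y|^{n-m}\le\kappa^{-k}(|y|+\kappa)^{n-m+k}$, we arrive at the smaller integral.
\end{proof}

\section{Gaussian measures on the conormal variety}

From here to the end of the proof of Proposition~\ref{prop:Lower} we fix $\kappa>0$, assume that
\begin{equation}\label{eq:Standing}
r,\ m-r,\ n-m\ \ge\ \kappa n,
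\end{equation}
and let $n\to\infty$. The pair $(s,t)$ is the optimal one, so $s,t\ge\kappa^2$. Constants $C$ depend only on $\kappa$, and constants $C_M$ also depend on a parameter $M$.

It is convenient to write $R=\bar Q$ and $z=(P,R)$; complex-linear notions still refer to $(P,Q)$. For $\xi=(\xi_1,\xi_2)\in\mathfrak{gl}_m\oplus\mathfrak{gl}_n$ put
\[ \xi\cdot z=(\xi_1P+P\xi_2,\ -\xi_1^*R-R\xi_2^*),\qquad \jmath(P,R)=(R,-P). \]
Then $T=\{\xi\cdot z\}$, and $T^\perp=\jmath T$ because $T$ is Lagrangian.

A \emph{weight} is a pair $W=(W_1,W_2)$ of Hermitian operators on $\CC^N$ with $1\le W_1,W_2\le M$. Write $|P|_W^2=\la P,W_1P\ra$ and $|R|^2_W=\la R,W_2R\ra$. Let $W|_T$ be the compression of $W$ to $T$, and let $G$ be its inverse, extended by zero on $T^\perp$. By \eqref{eq:Crofton},
\[ d\nu_W:=Z^{-1}\pi^{-N}\det(W|_T)\,e^{-s|P|_W^2-t|R|_W^2}\dvol \]
is a probability measure on $\Lambda$, and this is so for every positive definite $W$.

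Let $z_a$ be a linear functional of norm one on one of the two factors, for instance a coordinate. Put $s_a=s$ or $s_a=t$ accordingly, and let $G_{aa}$ be the corresponding diagonal entry of $G$. Adding $\beta|z_a|^2$ to the metric multiplies $\det(W|_T)$ by $1+\beta G_{aa}$ and replaces $G_{aa}$ by $G_{aa}/(1+\beta G_{aa})$. Call the new weight $W'$. Since the total mass is unchanged, for $\beta>-1$ we get
\begin{equation}\label{eq:Cavity}
\EE_W\big[(1+\beta G_{aa})e^{-s_a\beta|z_a|^2}\big]=1,\qquad
\EE_We^{-s_a\beta|z_a|^2}=\EE_{W'}[1-\beta G_{aa}].
\end{equation}
Differentiating at $\beta=0$ gives
\begin{equation}\label{eq:Variation}
\EE_WG_{aa}=s_a\EE_W|z_a|^2.
\end{equation}

\begin{lm}\label{lm:Typical}
Under $\nu_W$, the probability that $\|P\|$ or $\|R\|$ exceeds $x\sqrt n$ is at most $e^{-x^2n/C}$ for $x\ge C$. With probability $1-o(1)$, uniformly in $W$, all non-zero singular values of $P$ and $R$ lie in $[\sqrt n/C_M,\,C\sqrt n]$.
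\end{lm}

\begin{proof}
Taking $\beta=-1/2$ in \eqref{eq:Cavity} gives $\EE e^{s_a|z_a|^2/2}\le2$ for every unit functional. A union bound over a net of $C^n$ rank-one functionals proves the first claim. It also shows that $\|W_1P\|,\|W_2R\|\le C_M\sqrt n$ with probability $1-o(1)$.

Use the coordinates from the proof of Lemma~\ref{lm:Volume}, and fix all of them except $\sigma_j=x\sqrt n$. The volume form of the metric $W$ is the absolute value of a Pfaffian, which is multilinear in the coordinate vector fields. Of these fields, $2(n-m)$ are proportional to $x$, at most $4m$ others are affine in $x$, and the rest are constant. So the conditional density is $x^{2(n-m)}|f(x)|e^{-q(x)}$, where $f$ is a polynomial of degree at most $4m$ and $q$ is quadratic with $|q''|\le2Mn$.

If the bounds on $W_1P$ and $W_2R$ hold for some $x\in[0,1]$, then $|q'|\le C_Mn$ on all of $[0,1]$. By Remez' inequality, $\sup_{[0,1]}|f|\le C^m\int_{1/2}^1|f|$. So the probability that those bounds hold and $x<a$ is at most $(2a)^{2(n-m)}C_M^n$. As $n-m\ge\kappa n$, this is exponentially small for a suitable $a=1/C_M$.
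\end{proof}

\begin{lm}\label{lm:Conc}
The distribution $(\mathsf p_i)$ has variance $O(N)$.
\end{lm}

\begin{proof}
By \eqref{eq:Crofton} and homogeneity, the law of $s|P|^2$ under $\nu_1$ is the mixture, with weights $\mathsf p_i$, of the Gamma distributions with parameters $i$. So it suffices to bound the variance of $|P|^2=x_1+\dots+x_r$. On the chamber $x_1>\dots>x_m$, minus the logarithm of the density in Lemma~\ref{lm:Volume} has Hessian at least $\diag((n-m)/x_j^2)$. The Brascamp--Lieb inequality \cite{BL} bounds the variance by $\EE\sum x_j^2/(n-m)$, which is $O(n^2)$ by Lemma~\ref{lm:Typical}.
\end{proof}

For $\tau\in[0,1]$ put $W_\tau=1+\tau(W-1)$. Define a flow on $\Lambda$ by
\begin{equation}\label{eq:Flow}
\dot z\in T,\qquad W_\tau\dot z+\tfrac12(W-1)z\in T^\perp .
\end{equation}
Equivalently, $\dot z=-\frac12G(W-1)z$, with $G$ formed from $W_\tau$. In particular $|\dot z|\le M|z|$.

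\begin{lm}\label{lm:Flow}
For almost every starting point the flow exists on $[0,1]$, and it carries $\nu_1$ to $\nu_{W_\tau}$.
\end{lm}

\begin{proof}
The point $W_\tau^{1/2}z$ moves with velocity orthogonal to the complex manifold $W_\tau^{1/2}\Lambda$. By Cartan's formula, such a motion preserves the restricted K\"ahler form, and hence the volume. It preserves $|P|_{W_\tau}$ and $|R|_{W_\tau}$ because both radial directions are tangent. So the flow preserves the measures wherever it is defined.

A trajectory can only end if the least of the $\sigma_j$ tends to zero. The logarithm of this minimum has derivative at most $M|z|/\min\sigma_j$ in absolute value. For fixed $n$, the $\nu_{W_\tau}$-integral of that function is bounded uniformly in $\tau$. So the logarithm has finite variation along almost every trajectory.
\end{proof}

\section{Diagonal weights and rotated weights}

Attach independent, identically distributed labels to the positions $e$. A bounded real function $f$ of the label defines a diagonal operator $D_f$ on $\CC^N$. Let $W_1,W_2$ be two such operators with values in $[1,M]$, where $M$ is fixed. We compare two models. In the \emph{diagonal model} we use the weight $W$. In the \emph{rotated model} we draw an independent Haar-distributed $V\in\mathrm U(N)$ and replace every $D_f$ by $VD_fV^*$. This gives a weight $W^V$.

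The rotated model can be solved exactly. We will use the following splitting. The vectors $P$ and $R$ are orthogonal in $\CC^N$; let $Y$ be the orthogonal complement of their span. We have $(P,0),(0,R)\in T$ and $(R,0),(0,P)\in T^\perp$. Hence
\begin{equation}\label{eq:Split}
T=\la(P,0),(0,R)\ra\oplus T',\qquad\text{with }T'\text{ Lagrangian in }Y\oplus\bar Y.
\end{equation}

\begin{lm}\label{lm:Linear}
Fix the labels, and let $z$ have law $\nu_{W^V}$ given $V$. Then $(V^*P,V^*R)$ has the following law. Choose $i$ with probability $\mathsf p_i$, and choose a uniformly random $i$-dimensional subspace $A\subseteq\CC^N$. Then choose independent Gaussian vectors in $A$ and $A^\perp$, with densities proportional to $e^{-s\la y,W_1y\ra}$ and $e^{-t\la y,W_2y\ra}$.
\end{lm}

\begin{proof}
We have $\det(W^V|_T)=\sum_i|W^{1/2}V^*\varpi_i|^2$, where the operators act on the exterior power. By \eqref{eq:Split}, $\varpi_i$ is the wedge product of the two unit radial vectors with an element $\varpi_i'$ of $\bigwedge^{i-1}Y\otimes\bigwedge^{N-1-i}\bar Y$. Since $T'$ is Lagrangian, $\varpi'_i$ is killed by contraction with the symplectic form. These primitive elements form an irreducible $\mathrm U(Y)$-module.

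Condition on $V^*P$ and $V^*R$, and average over the remaining group $\mathrm U(Y)$. By Schur's lemma, the $i$-th summand becomes $|\varpi_i|^2$ times a function of the orthonormal pair $(V^*P/|P|,V^*R/|R|)$, and this function does not depend on $\Lambda$. The pair itself is uniformly distributed. The measure $|\varpi_i|^2\dvol$ is bihomogeneous, so by \eqref{eq:Crofton} its image under $(|P|,|R|)$ is $\deg_i$ times a measure that does not depend on $\Lambda$.

Thus the $i$-th summand contributes $\deg_i$ times a universal measure. We identify that measure by applying the same argument to the linear Lagrangian $A\times A^\perp$, whose only non-zero multidegree is $\deg_i=1$.
\end{proof}

We recall concentration on the unitary group \cite{MM}. A function on $\mathrm U(N)$ that is $\ell$-Lipschitz for the Frobenius distance deviates from its mean by more than $x$ with probability at most $2e^{-cNx^2/\ell^2}$, for an absolute constant $c>0$.

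\begin{lm}\label{lm:Bounded}
Run the flow \eqref{eq:Flow} in the rotated model, starting from $\nu_1$, and fix $\tau$. With probability $1-o(1)$ there are $\xi,\eta$ of operator norm at most $C_M$ such that at time $\tau$
\[ \dot z=\xi\cdot z,\qquad W^V_\tau\dot z+\tfrac12(W^V-1)z=\jmath(\eta\cdot z). \]
\end{lm}

\begin{proof}
By Lemma~\ref{lm:Flow}, $z$ has law $\nu_{W_\tau^V}$ given $V$. Condition on the labels, on a point $z$ as in Lemma~\ref{lm:Typical}, and on $V^*P,V^*R$. Then $V$ ranges over a coset of $\mathrm U(Y)$, with density proportional to $\det(W^V_\tau|_T)$. The logarithm of this function is $C_M\sqrt N$-Lipschitz. By concentration, the normalized density has $L^2$-norm at most $C_M$. So events of Haar probability $o(1)$ remain negligible.

Let $v$ be the left side of either equation. It is a $C_M\sqrt N$-Lipschitz function of $V$. By concentration and a net of rank-one functionals, both components of $v$ are within $C_M\sqrt n$ of their Haar means in operator norm, with probability $1-o(1)$.

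The element $-1\in\mathrm U(Y)$ fixes $z$ and preserves $T$, by \eqref{eq:Split}. So it fixes the Haar mean of $v$. Both components of that mean are therefore combinations of $P$ and $R$, with coefficients at most $C_M$. Hence both components of $v$ have operator norm at most $C_M\sqrt n$.

It remains to write a tangent vector $(\dot P,\dot R)$ of this size as $\xi\cdot z$ with $\xi$ bounded. Take $z$ in normal form, and split the rows as $r+(m-r)$ and the columns as $r+(m-r)+(n-m)$. Then $P_{11}$ and $R_{22}$ are the only non-zero blocks. A tangent vector is determined by the blocks $\dot P_{1j},\dot P_{21},\dot R_{22},\dot R_{23}$. We can take
\[ (\xi_1)_{21}=\dot P_{21}P_{11}^{-1},\quad(\xi_2)_{1j}=P_{11}^{-1}\dot P_{1j},\quad(\xi_2)_{j2}^*=-R_{22}^{-1}\dot R_{2j}\ \ (j=2,3), \]
and all other blocks zero. These are bounded by Lemma~\ref{lm:Typical}.
\end{proof}

Next we show that the two models have the same polynomial statistics at time $0$. View $m\times n$-matrices as the upper right corner of the square matrices of size $m+n$, and let $\tr$ be the normalized trace. Let $z$ have law $\nu_1$, independently of the labels and of $V$. A \emph{word} is an expression built from $P/\sqrt n$, $R/\sqrt n$ and the two block projections. The allowed operations are linear combinations, products, adjoints, and application of an operator $D_f$ to the upper right corner. Each word can be evaluated in either model.

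\begin{lm}\label{lm:Words}
For each word $a$, the values of $\EE\tr a$ in the two models differ by $o(1)$. In both models, $\limsup_n\EE\tr(a^*a)^p\le C_a^p$ for all $p$.
\end{lm}

\begin{proof}
We may assume that $a$ is a monomial, involving operators $D_1,\dots,D_k$. First let each $D_b$ be of the form $y\mapsto A_byB_b$, and read $(D_by)^*$ as $B_by^*A_b$. This reading is linear in $D_b$, and it is correct for self-adjoint sums of such operators. Then $\tr a$ is the trace of a cyclic product of letters. If we place the letters on a circle, the chords from $A_b$ to $B_b$ do not cross.

Write $|\sigma|$ for the transposition length of a permutation, and write $\rho\le\sigma$ if $|\rho|+|\rho^{-1}\sigma|=|\sigma|$. This holds exactly when the cycles of $\rho$ partition each cycle of $\sigma$ in a non-crossing way and carry the induced cyclic order \cite{Biane}.

The law $\nu_1$ is invariant under $\mathrm U(m)\times\mathrm U(n)$. Insert identity matrices so that $\ell$ letters from $\{A_b,B_b,1\}$ alternate with $\ell$ invariant letters. The Weingarten formula \cite{CS} writes $\EE\tr a$ as a sum over $\alpha,\beta\in S_\ell$. Each term is the product of the normalized traces of the former letters along the cycles of $\beta$, times a coefficient of order
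\[ n^{\ell-1-|\beta|-|\beta^{-1}\alpha|-|\alpha^{-1}\gamma|}, \]
where $\gamma$ is the long cycle. The exponent is at most zero, and it is negative unless $\beta\le\alpha\le\gamma$. By multilinearity, for all self-adjoint $D_b$ we obtain
\begin{equation}\label{eq:Expansion}
\EE_z\tr a=\sum_{\sigma,\sigma'\in S_k}c_{\sigma,\sigma'}\tr_{\sigma,\sigma'}(D_1,\dots,D_k).
\end{equation}
Here $\tr_{\sigma,\sigma'}$ extends the product of the normalized traces of the $A_b$ along $\sigma$ and of the $B_b^T$ along $\sigma'$. The coefficients are bounded. They are $o(1)$ unless $\sigma$ on the $A_b$ and $\sigma'^{-1}$ on the $B_b$ together form a non-crossing permutation of the $2k$ letters. Call such pairs \emph{planar}.

In the diagonal model, $\tr_{\sigma,\sigma'}$ is an average over assignments of a row to each cycle $I$ of $\sigma$ and a column to each cycle $I'$ of $\sigma'$. Most assignments are injective, so
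\begin{equation}\label{eq:DiagLimit}
\EE\tr_{\sigma,\sigma'}=\prod_{I,I'}\EE\prod_{b\in I\cap I'}f_b+o(1).
\end{equation}
In the rotated model, the Weingarten formula on $\mathrm U(N)$ gives
\begin{align*}
\EE_V\tr_{\sigma,\sigma'}&=\sum_{\rho\in S_k}k_\rho\,m^{|\sigma|-|\rho|-|\rho^{-1}\sigma|}\,n^{|\sigma'|-|\rho|-|\rho^{-1}\sigma'|}\\
&=\sum_{\rho\le\sigma,\ \rho\le\sigma'}k_\rho+o(1),
\end{align*}
with bounded $k_\rho$ that do not depend on $\sigma,\sigma'$. So in both models only planar pairs matter.

For a planar pair, draw the chords inside the circle and the cycles outside it, and contract each cycle to a point. The result is a plane bipartite graph whose classes of parallel edges are the sets $I\cap I'$. Two such classes cannot interlace around a vertex, and each class appears in opposite cyclic orders at its two ends. So the sets $I\cap I'$ are the cycles of a permutation $\rho_0$ with $\rho_0\le\sigma,\sigma'$, and $\rho\le\sigma,\sigma'$ is equivalent to $\rho\le\rho_0$. Therefore $\EE_V\tr_{\sigma,\sigma'}=\EE_V\tr_{\rho_0,\rho_0}+o(1)$. But $\tr_{\rho_0,\rho_0}$ is a product of normalized traces on $\CC^N$, so it does not depend on $V$. It is thus given by \eqref{eq:DiagLimit}, which proves the first claim.

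For the second claim, note that at most $16^\ell$ pairs satisfy $\beta\le\alpha\le\gamma$. Their coefficients are asymptotically at most $C^\ell$, by Lemma~\ref{lm:Typical} and the bound $4^\ell$ on the leading Weingarten coefficients. For $(a^*a)^p$, both $\ell$ and the logarithm of the number of monomials are $O(p)$.
\end{proof}

\begin{prop}\label{prop:Compare}
Let $D=(D_{f_1},D_{f_2})$, where $f_1,f_2$ are bounded uniformly in $n$. The expectation of $\la z,Dz\ra$ under $\nu_W$ in the diagonal model and its counterpart under $\nu_{W^V}$ in the rotated model differ by $o(N)$.
\end{prop}

\begin{proof}
It suffices to prove this along an arbitrary free ultrafilter. In each model run the flow $z(\tau)$ from $\nu_1$, and divide $z$ by $\sqrt n$. Let $\mathcal A$ be the tracial ultraproduct of the algebras of bounded random matrices, with trace $\EE\tr$. Let $\mathcal H$ be the ultraproduct of their $L^2$-spaces, with norm $\|\cdot\|_2$. The algebra $\mathcal A$ acts on $\mathcal H$ from both sides, and each $D_f$ is a bounded self-adjoint operator on $\mathcal H$.

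By the moment bound in Lemma~\ref{lm:Words}, each word agrees with a bounded truncation of itself up to $o(1)$ in every $L^p$. So words define elements of $\mathcal A$. Let $\cN$ be the von Neumann algebra that they generate. The subspace $L^2(\cN)\subseteq\mathcal H$ is stable under every $D_f$, so the orthogonal projection $\mathsf E$ onto it commutes with every $D_f$. On $\mathcal A$, the map $\mathsf E$ is the conditional expectation onto $\cN$. It is therefore $\cN$-bimodular and does not increase operator norms. By Lemma~\ref{lm:Words}, there is a trace-preserving isomorphism $\iota$ from the algebra $\cN$ of the rotated model to that of the diagonal model. It matches the words, and so it intertwines the $D_f$.

We need a stability estimate that holds in both models; here $W$ denotes the weight of the model in question. Put
\[ \mathsf L_\tau(\xi,\eta)y:=W_\tau(\xi\cdot y)+\tfrac12(W-1)y-\jmath(\eta\cdot y). \]
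At finite $n$, for any $\xi,\eta$, the vector $d=\xi\cdot z-\dot z$ is tangent. By \eqref{eq:Flow}, $\mathsf L_\tau(\xi,\eta)z$ differs from $W_\tau d$ by a normal vector. Pairing with $d$ gives $|d|\le|\mathsf L_\tau(\xi,\eta)z|$. Integrate this over $[\tau,\tau+h]$ with $\xi,\eta$ constant. For block-diagonal $\xi,\eta\in\mathcal A$ of norm at most $C_M$, and $y\in\mathcal H^2$ with $\|y\|_2\le C_M$, we obtain
\begin{equation}\label{eq:Stability}
\|z(\tau+h)-z(\tau)-h\,\xi\cdot y\|_2\le C_Mh\big(\|\mathsf L_\tau(\xi,\eta)y\|_2+\|z(\tau)-y\|_2+h\big).
\end{equation}

Now work in the rotated model. Put $y(\tau)=\mathsf Ez(\tau)$ and $\varepsilon(\tau)=\|z(\tau)-y(\tau)\|_2$, so that $\varepsilon(0)=0$. For fixed $\tau$, Lemma~\ref{lm:Bounded} gives bounded $\xi,\eta\in\mathcal A$ with $\mathsf L_\tau(\xi,\eta)z(\tau)=0$; on the exceptional event we set them to zero. By \eqref{eq:Stability}, $z(\tau+h)=z(\tau)+h\,\xi\cdot z(\tau)+O(h^2)$. Apply $\mathsf E$ to these two equations, and write $\bar\xi=\mathsf E\xi$, $\bar\eta=\mathsf E\eta$. This gives
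\begin{equation}\label{eq:Projected}
\begin{aligned}
\mathsf L_\tau(\bar\xi,\bar\eta)y(\tau)&=O(\varepsilon(\tau)),\\
y(\tau+h)&=y(\tau)+h\,\bar\xi\cdot y(\tau)+O(h\varepsilon(\tau)+h^2).
\end{aligned}
\end{equation}
Using \eqref{eq:Stability} with $\bar\xi,\bar\eta,y(\tau)$, we get $\varepsilon(\tau+h)\le(1+C_Mh)\varepsilon(\tau)+C_Mh^2$. Iterating and letting $h\to0$ shows that $\varepsilon$ vanishes identically.

So \eqref{eq:Projected} holds with $\varepsilon=0$, and it involves only elements of $\cN$ and $L^2(\cN)$. We may therefore transport it by $\iota$. Let $z'$ be the flow of the diagonal model. By \eqref{eq:Stability} in that model, $\|z'(\tau)-\iota y(\tau)\|_2$ satisfies the same recursion as $\varepsilon$, and it vanishes at $\tau=0$. Hence $z'(1)=\iota z(1)$. The proposition now follows from Lemma~\ref{lm:Flow}.
\end{proof}

\section{Translations of small rank}

This section is linear algebra, and its constants $C$ are absolute. Let $\cS_k(\lambda)$ be the set of products $AB$, where $A\in\CC^{m\times k}$ has rows of $\ell^1$-norm at most $1$ and $B\in\CC^{k\times n}$ has entries of modulus at most $\lambda$. Such a product has rank at most $k$ and entries of modulus at most $\lambda$. Moreover, $\cS_k(\lambda)+\cS_{k'}(\lambda')\subseteq\cS_{k+k'}(\lambda+\lambda')$. A matrix $S$ defines a bilinear form $\beta_S(y,y')=\sum_eS_ey_ey'_e$ on $\CC^N$.

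\begin{lm}\label{lm:Form}
Let $\cK\subseteq\CC^N$ be a subspace of dimension $d=\delta N>0$, with $\delta$ sufficiently small, and let $1\le q\le1/\delta$ be an integer. For some $S\in\cS_{\lceil m/q\rceil}(1)$, the restriction of $\beta_S$ to $\cK$ has at least $0.7d$ singular values that are at least $\delta^{Cq}$.
\end{lm}

\begin{proof}
Split the rows into $q$ groups of size at most $\lceil m/q\rceil$. Put $\varepsilon=\delta^{12}$ and $L=200q\log(1/\varepsilon)$. For $\omega\in[-L,0]^q$, let $\cK_\omega$ arise from $\cK$ by multiplying the coordinates in group $j$ by $e^{\omega_j/2}$. Let $\Pi_j$ be the compression to $\cK_\omega$ of the projection onto group $j$. Then $\sum_j\Pi_j=1$.

Adding a constant to $\omega_j$ adds that constant to $\log(x/(1-x))$, for every eigenvalue $x\in(0,1)$ of $\Pi_j$. Averaging over $\omega$, we find a choice for which the $\Pi_j$ together have at most $d/100$ eigenvalues in $(\varepsilon,1-\varepsilon)$. Let $E_j$ be the spectral subspace of $\Pi_j$ for $[1-\varepsilon,1]$, let $d_j$ be its dimension, and let $F_j$ be its projection to group $j$. Taking traces gives $\sum d_j\ge0.98d$. On the orthogonal direct sum $\bigoplus E_j$, the sum map to $\cK_\omega$ and the projection to $\bigoplus F_j$ differ by at most $\sqrt{q\varepsilon}$ in norm. In particular $\sum d_j\le d$.

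Let $S_0$ be a $\lceil m/q\rceil\times n$-matrix of independent uniform phases. Let $S'$ consist of one copy of $S_0$ for each group, truncated if necessary. In an orthonormal basis of $F_j$, the determinant of $\beta_{S'}|_{F_j}$ is a multi-affine polynomial in $S_0$. Its coefficients are the squared Pl\"ucker coordinates of $F_j$. One of them has modulus at least $\binom{N_j}{d_j}^{-1}$, where $N_j$ is the number of positions in group $j$. The Mahler measure of a multi-affine polynomial is at least the modulus of each coefficient, and Mahler measure is multiplicative. So for some $S_0$,
\[ \prod_j\big|\det\beta_{S'}|_{F_j}\big|\ge\binom Nd^{-1}\ge(\delta/e)^d. \]
All singular values are at most $1$, so at most $d/4$ of them are below $(\delta/e)^4$. Since $\sqrt{q\varepsilon}\le\delta^{11/2}$, the form $\beta_{S'}$ on $\cK_\omega$ has at least $0.7d$ singular values that are at least $\delta^4/C$.

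Finally, let $S$ be $S'$ with group $j$ multiplied by $e^{\omega_j}$. Passing from $\beta_{S'}$ on $\cK_\omega$ to $\beta_S$ on $\cK$ loses at most a factor $e^{-L}$.
\end{proof}

Let $T\subseteq\CC^N\oplus\CC^N$ be Lagrangian. Let $X_e,Y_e$ be the row vectors of the functionals $dp_e,dq_e$ in an orthonormal basis of $T$. Fix $a\in(\CC^*)^N$. For $b\in\CC^N$ put $\varrho_e=(|a_e|^2+|b_e|^2)^{1/2}$, and let $\Phi(b)$ be the $N\times N$-matrix with rows $(a_eX_e+b_eY_e)/\varrho_e$.

\begin{lm}\label{lm:Regular}
Let $0<\lambda\le1/2$, and suppose that $\sum_e(|a_e|^{-1}+|a_e|+|b_e|)\le N/\lambda^2$. Suppose that $\Phi(b)$ has at most $\delta N$ singular values below $\lambda$, with $\delta$ sufficiently small. Then there is an $S\in\cS_k(\lambda)$, with $k\le C(\delta^{1/10}m+\log N)$, such that the product of the singular values of $\Phi(b+S)$ below $\lambda/2$ is at least
\[ \exp\big(-CN(\delta^{1/2}+\delta\log(1/\lambda))\big). \]
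\end{lm}

\begin{proof}
We change $b$ in rounds, starting with the threshold $\varepsilon_0=\lambda$. At the start of round $j$, let $\Phi=\Phi(b)$ have exactly $d_j=\delta_jN$ singular values below $\varepsilon_j$. We stop if $d_j=0$.

Put $\gamma=\lambda^2\delta_j/1000$. Call $e$ \emph{regular} if $|a_e|\ge\gamma$ and $\varrho_e\le1/\gamma$. The total change of each $b_e$ will be at most $\lambda$, so at most $d_j/500$ positions are irregular. Set $\mu_e=a_e/\varrho_e^2$ for regular $e$, so that $\gamma^3\le|\mu_e|\le1/\gamma$, and set $\mu_e=0$ otherwise.

Let $\Phi'$ have rows $(-\bar b_eX_e+\bar a_eY_e)/\varrho_e$. Then $Y_e=(\bar b_e\Phi_e+a_e\Phi'_e)/\varrho_e$. So if the entries of $S$ have modulus at most $\rho\le\gamma/4$, each regular row of $\Phi(b+S)$ equals
\begin{equation}\label{eq:Row}
\Phi_e+\big(S_e\mu_e+O(\rho^2/\gamma^2)\big)\Phi'_e,
\end{equation}
up to a scalar of modulus $1+O(\rho/\gamma)$.

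The pair $(\Phi,\Phi')$ is again an orthonormal frame of a Lagrangian subspace. Hence
\[ \Phi=O\Sigma O',\qquad\Phi'=\bar O\Sigma'O', \]
with $O,O'$ unitary and $\Sigma,\Sigma'$ non-negative diagonal, and $\Sigma^2+\Sigma'^2=1$. For invertible $\Phi'$ this follows from the Takagi factorization of the symmetric matrix $\Phi\Phi'^{-1}$, and in general it follows by a limit. In these bases, $\Phi+\diag(S*\mu)\Phi'$ becomes $\Sigma+B\Sigma'$, where $B$ is the matrix of $\beta_{S*\mu}$ on the columns of $\bar O$.

Let $\cK_0$ be the span of the $d_j$ columns of $\bar O$ that belong to the small singular values. Take the vectors in $\cK_0$ that vanish at the irregular positions, and multiply them entrywise by $\sqrt\mu$. Apply Lemma~\ref{lm:Form} to the resulting space, with $q=\lceil\delta_j^{-1/10}\rceil$. We get $S_j\in\cS_{\lceil m/q\rceil}(1)$ such that $\beta_{S_j*\mu}$ has at least $0.69d_j$ singular values on $\cK_0$ that are at least $g:=\gamma^3\delta_j^{Cq}$.

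Take $S=\pm\rho_jS_j$ with $\rho_j=\varepsilon_jg\gamma^2/C$, and consider the $\cK_0$-block of $\Sigma+B\Sigma'$. We have $\Sigma'\ge1/2$ there. The difference of the blocks for the two signs has at least $0.69d_j$ singular values of size at least $\rho_jg$. So for one sign the block has at least $0.34d_j$ singular values of size at least $\rho_jg/2$.

The complementary diagonal block has all singular values at least $\varepsilon_j/2$, and the off-diagonal blocks have norm at most $\rho_j/\gamma$. The correction in the Schur complement is thus at most $2\rho_j^2/(\gamma^2\varepsilon_j)$. For large $C$, both this and the error in \eqref{eq:Row} are small compared with $\rho_jg$. Allowing for the irregular rows, we conclude that $\Phi(b+S)$ has at most $0.7d_j$ singular values below $\varepsilon_{j+1}:=\rho_jg/C$. Replace $b$ by $b+S$ and continue.

The process ends after $O(\log N)$ rounds. The total change lies in $\cS_k(\lambda)$ with $k\le\sum_j(\delta_j^{1/10}m+1)$, as required. The changes from round $j$ onward add up to at most $2\rho_j$ in each entry. By \eqref{eq:Row}, the final matrix therefore has at most $2d_j$ singular values below $\varepsilon_j/2$, for every $j$. So minus the logarithm of the product in question is at most
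\[ 2d_0\log(2/\lambda)+\sum_j2d_j\log(\varepsilon_j/\varepsilon_{j+1}). \]
Here $\log(\varepsilon_j/\varepsilon_{j+1})\le C(\delta_j^{-1/10}\log(1/\delta_j)+\log(1/\lambda))$ and $\delta_j\le0.7^j\delta$. This gives the bound.
\end{proof}

\section{The lower bound}

\begin{prop}\label{prop:Lower}
Assume \eqref{eq:Standing}. For all large $n$ there is a $k\le\kappa n$ such that
\[ Z(m,n,r)\le e^{\kappa n^2}\ML(m+k,n+k,r+k). \]
\end{prop}

\begin{proof}
Fix a small $\theta>0$, and put
\[ L=\theta^{-1/2},\qquad M=\theta^{-20}e^L,\qquad\lambda=1/M. \]
Constants $C$ do not depend on $\theta$, and $n$ is large in terms of $\theta$.

We choose the label of $e$ as follows. Call one of the coordinates $p_e,q_e$ by the name $h_e$, choosing $p_e$ with probability $s$, and call the other one $l_e$. Draw $w_e\in[\theta^{-20},M]$ with $\log w_e$ uniform. The weights of $(h_e,l_e)$ are $(1,1)$ with probability $\theta$, and $(w_e,\theta^{-4})$ with probability $\theta^2$. Otherwise they are $(w_e,1)$, and then we call $e$ \emph{ordinary}. Write $W_a$ for the weight of a coordinate $a$, and call $a$ \emph{heavy} if $W_a>1$.

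\emph{Step 1: the heavy coordinates are nearly independent.} We claim that in the diagonal model
\begin{equation}\label{eq:Deficit}
\EE\sum_{a\text{ heavy}}W_a(1-W_aG_{aa})\le CN/\theta.
\end{equation}
All summands are non-negative. By \eqref{eq:Variation} we may replace $G_{aa}$ by $s_a|z_a|^2$. By Proposition~\ref{prop:Compare} we may then compute in the model of Lemma~\ref{lm:Linear}.

Let $I$ be the set of heavy coordinates of $P$. Its expected size is $(s(1-\theta)+t\theta^2)N$. By Lemma~\ref{lm:Conc}, we have $i-|I|\ge\theta N/C$ with probability $1-o(1)$. The exceptional event contributes $o(N)$.

Let $A^\perp$ be the column span of a standard complex Gaussian $N\times(N-i)$-matrix $\Gamma$. Given $A$, the mean of $1-sW_a|z_a|^2$ is the $a$-th diagonal entry of the projection onto $W_1^{-1/2}A^\perp$. For $a\in I$ it is thus at most $W_a^{-1}\Gamma_a(\Gamma_{I^c}^*\Gamma_{I^c})^{-1}\Gamma_a^*$, where subscripts select rows. This has mean $W_a^{-1}(N-i)/(i-|I|)$. The coordinates of $R$ are treated in the same way, and \eqref{eq:Deficit} follows.

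\emph{Step 2: a good event.} Call $e$ \emph{good} if it is ordinary and
\begin{equation}\label{eq:Good}
|h_e|^2\le\theta^{19},\qquad\theta^4\le|l_e|^2\le\theta^{-1}.
\end{equation}
Since $\EE\la z,Wz\ra\le CN$, the expected number of ordinary positions that violate one of the upper bounds is at most $C\theta N$.

For the lower bound, apply the second identity of \eqref{eq:Cavity} to the coordinate $a=l_e$, with $\beta=\theta^{-4}-1$. It gives
\[ \Pr(|l_e|^2<\theta^4\mid e\text{ ordinary})\le C\theta^4+C\,\EE[1-W_aG_{aa}\mid W_a=\theta^{-4}]. \]
The condition on the right has probability $\theta^2$. So by \eqref{eq:Deficit}, the sum of the right side over $e$ is at most $C\theta N$.

Hence there is an event $\mathcal G$ of probability at least $1/2$ on which $|z|^2\le CN$, the sum in \eqref{eq:Deficit} is at most $CN/\theta$, and at most $C\theta N$ positions are not good. Let $E$ be the set of good positions.

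\emph{Step 3: comparison with a Jacobian.} Fix a point of $\mathcal G$. Let $H:T\to\CC^E$ be the map $(dh_e)_{e\in E}$. Let $\Pi$ be the orthogonal projection onto $T$, and put $B=W-1$. Restricting all matrices to the heavy coordinates, Woodbury's identity reads $B-BGB=(B^{-1}+\Pi)^{-1}$. The diagonal entries on the left are at most $W_a(1-W_aG_{aa})+1$. Passing to a principal submatrix gives $\Tr(2\theta^{20}+HH^*)^{-1}\le CN/\theta$. So at most $C\theta N$ singular values of $H$ are below $\theta$. Let $\Delta_0$ be the product of the squares of the others.

The positions outside $E$ alter $W|_T$ by a form of rank at most $C\theta N$ and norm at most $M$. With $w=\diag(w_e)_{e\in E}$, we get
\begin{equation}\label{eq:DetBound}
\begin{aligned}
\det(W|_T)&\le(2M)^{C\theta N}\det(1+H^*wH)\\
&=(2M)^{C\theta N}\det w\,\det(w^{-1}+HH^*)\le e^{C\sqrt\theta N}\Delta_0\prod_{e\in E}w_e.
\end{aligned}
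\end{equation}

Put $\varphi_{S,c}(P,Q)=(P+S)*(Q+cJ)$. Let $\Jac_{S,c}$ be the squared modulus of its Jacobian determinant on $T$. By averaging over the disc $|c|\le\lambda$, choose $c$ with $\sum_e|q_e+c|^{-1}\le2N/\lambda$. With $a=Q+cJ$, the differential of $\varphi_{S,c}$ is $\diag(\varrho)\Phi(P+S)$.

Suppose that the entries of $S$ have modulus at most $\lambda$. By \eqref{eq:Good}, the rows of $\Phi(P+S)$ in $E$ then form a matrix within $C\theta^7$ of $H$ in norm, up to phases of the rows. So Lemma~\ref{lm:Regular} applies with $b=P$ and $\delta=C\theta$. It gives $S\in\cS_k(\lambda)$, for a fixed $k\le C\theta^{1/10}n$, such that
\[ |\det\Phi(P+S)|^2\ge e^{-C\sqrt\theta N}\Delta_0. \]
We have $\varrho_e\ge(1-\theta)|l_e|$ for $e\in E$. If $j$ positions lie outside $E$, their $\varrho_e$ have product at least $(\lambda j/2N)^j$, by the choice of $c$ and the inequality of the means. With \eqref{eq:DetBound}, this gives
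\[ \det(W|_T)\le e^{C\sqrt\theta N}\Jac_{S,c}(z)\prod_{e\in E}\frac{w_e}{|l_e|^2}. \]

The pair $(S,c)$ depends on the point, and we remove this dependence by averaging. Let $\Omega$ be the circled convex body of all triples consisting of the two factors in the definition of $\cS_k(\lambda)$ and a scalar of modulus at most $\lambda$. On this parameter space, $\Jac$ is the squared modulus of a holomorphic function. Its value at a point of $\Omega$ is at most its mean over the translate of $\Omega$ centered there, and that translate lies in $2\Omega$. The volume ratio is $4^{k(m+n)+1}$. Hence, on $\mathcal G$,
\begin{equation}\label{eq:Pointwise}
\det(W|_T)\le e^{C\theta^{1/10}N}\,\underset{2\Omega}{\operatorname{avg}}\,\Jac_{S,c}(z)\prod_{e\in E}\frac{w_e}{|l_e|^2}.
\end{equation}
On $2\Omega$, the scalar $c$ and all entries of $S$ have modulus at most $4\lambda$.

\emph{Step 4: counting.} There are at most $e^{C\sqrt\theta N}$ possibilities for $E$. Given $E$, let $\Lambda_E$ be the set of $z$ with $|z|^2\le CN$ for which \eqref{eq:Good} holds at all $e\in E$, where now $h_e$ is the smaller coordinate and $l_e$ the larger. Thus $z$ determines which coordinate the label of a good position must select. The probability $s_e\in\{s,t\}$ of that selection is also the factor in the exponent of $\nu_W$. Integrating over the label of $e$ therefore gives
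\[ \frac{s_e}L\int_{\theta^{-20}}^Me^{-s_ew|h_e|^2}dw\le\frac1L\min(|h_e|^{-2},M). \]
Insert \eqref{eq:Pointwise} into the inequality $\Pr(\mathcal G)\ge1/2$, and discard the other exponential factors. For some $E$ and some $(S,c)$ coming from $2\Omega$, with $c\neq0$, we obtain
\[ Z\le e^{C\theta^{1/10}N}\int_{\Lambda_E}\prod_{e\in E}\frac{\min(|h_e|^{-2},M)}{\pi L|l_e|^2}\,\Jac_{S,c}(z)\dvol. \]

Put $u=\varphi_{S,c}(z)$. The translations are at most $4\lambda$, which is less than $\theta$ times both $|l_e|$ and $M^{-1/2}$. So the factor at $e$ is at most
\[ (1+C\theta)\,\frac{\min(|u_e|^{-2},M\theta^{-4})}{\pi L}, \]
and $|u_e|\le1$. The integral of this function over the unit disc is
\[ (1+C\theta)\,\frac{1+\log(M\theta^{-4})}L\le1+C\theta^{1/10}. \]
The remaining coordinates of $u$ number at most $C\theta N$ and satisfy $\sum|u_e|\le CN$. So they range over a set of volume at most $e^{C\sqrt\theta N}$.

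By Lemma~\ref{lm:Grow}(2), each $u$ has at most $\ML(m+k,n+k,r+k)$ preimages with non-zero Jacobian. The change of variables formula now yields
\[ Z\le e^{C\theta^{1/10}N}\ML(m+k,n+k,r+k),\qquad k\le C\theta^{1/10}n. \]
It remains to choose $\theta$ with $C\theta^{1/10}\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The upper bound is in Lemma~\ref{lm:Volume}. For the limit, it suffices to treat sequences of formats along which $r/m$ and $m/n$ converge.

Suppose first that $r,m-r\ge cn$ for some $c>0$. Then $\log Z\ge c'n^2$ for some $c'>0$, by \eqref{eq:Range} and the inequality $Z\ge\binom Ni\deg_i$. Fix a small $\kappa$ and put $k=\lfloor\kappa n\rfloor$. The format $(m-2k,n-k,r-k)$ satisfies \eqref{eq:Standing} with $\kappa/2$ in place of $\kappa$. By Proposition~\ref{prop:Lower} and Lemma~\ref{lm:Grow},
\[ Z(m-2k,n-k,r-k)\le e^{\kappa n^2}\ML(m-k,n,r)\le e^{\kappa n^2}\ML(m,n,r). \]
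Apply Lemma~\ref{lm:Cont} and let $\kappa\to0$. This gives $\log\ML=\log Z-o(n^2)$.

The remaining cases are elementary. Assume $r\le m/2$. By Lemma~\ref{lm:Volume},
\[ Z_r(1,1)=\frac{c_rc_{m-r}}{c_m}\,\EE\prod_{j,k}(x_j+y_k)^2, \]
where $x$ and $y$ are independent Laguerre ensembles of sizes $r$ and $m-r$, with exponent $n-m$. Put $p=2r(m-r)$. The product is at most $(\bar x+\bar y)^p$, where the bars denote arithmetic means. The sums $r\bar x$ and $(m-r)\bar y$ are Gamma variables with parameters $r(n-m+r)$ and $(m-r)(n-r)$. So $\bar x$ and $\bar y$ have $L^p$-norm at most $2n$. Also, $c_m/(c_rc_{m-r})\ge((m-r)(n-r)/e^2)^{r(m-r)}$. Hence $Z_r(1,1)\le(Cn/m)^{r(m-r)}$, with $C$ absolute. Taking $s=r/m$ and using \eqref{eq:Range}, we find
\[ \log Z\le mn\,\mathrm h(r/m)+rm\log(Cn/r), \]
where $\mathrm h$ is the binary entropy function. On the other hand, starting from $\ML(r,r,r)=1$, Lemma~\ref{lm:Grow}(1) gives
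\[ \log\ML\ge(n-m)\log\binom{m-1}{r-1}+2\sum_{j=r}^{m-1}\log\binom{j-1}{r-1}. \]
If $r/m\to0$, both bounds are asymptotic to $(m+n)r\log(m/r)$. If $r/m$ is bounded below and $m/n\to0$, both are asymptotic to $mn\,\mathrm h(r/m)$.

For $r>m/2$, use $Z(m,n,r)=Z(m,n,m-r)$ and the duality $\ML(m,n,r)=\ML(m,n,m-r+1)$ of \cite{DR}. The shift by one in the rank does not affect the asymptotics of the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Square}]
The upper bound follows from Lemmas~\ref{lm:Volume} and~\ref{lm:Pi}. For the lower bound put $n'=2\min(r,n-r)=n-o(n)$. Lemma~\ref{lm:Grow} gives $\ML(n,n,r)\ge\ML(n',n',n'/2)$. The right side is $\pi^{n^2+o(n^2)}$ by Theorem~\ref{thm:Main} and Lemma~\ref{lm:Pi}.
\end{proof}

\section{Conclusion}

On the logarithmic scale, the ML-degree of a determinantal variety of large rank and co-rank is given by the Hankel determinant \eqref{eq:Hankel}. Our result is asymptotic and does not give the exact values. Because the proof passes to an ultraproduct, it also gives no rate of convergence, and it would be interesting to find the next term of the expansion.

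We have not treated the symmetric and skew-symmetric models of \cite{DR}. Our argument uses rectangular formats to keep the singular values away from zero in Lemma~\ref{lm:Typical}, and that device is not available for them. We conjecture that their largest ML-degrees are $\pi^{n^2/2+o(n^2)}$.

\end{document}
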